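\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\Sn}{\mathbb S^n}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\tr}{tr}

\title[A short existence proof for curvature type equations]{A short existence proof for a class of curvature type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Guan and Zhang on the solvability of mixed Hessian equations on the sphere with group invariant coefficients. The second order estimate follows from a single tangent plane inequality, and the solution comes from Schaefer's fixed point theorem. No degree computation and no uniqueness theorem for constant coefficients is needed.
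\end{abstract}

\maketitle

\section{Introduction}

This note concerns the equation
\begin{equation}\label{eq}
\sigma_k(W_u)+\alpha(x)\,\sigma_{k-1}(W_u)=\sum_{\ell=0}^{k-2}\alpha_\ell(x)\,\sigma_\ell(W_u)\quad\text{on }\Sn ,
\end{equation}
where $1\le k\le n$ and $W_u=\nabla^2u+uI$ is written in an orthonormal frame. By $\sigma_j(A)$ we mean the $j$-th elementary symmetric function of the eigenvalues of a symmetric $n\times n$ matrix $A$, with $\sigma_0=1$. Put
\[
\Gamma_j=\{A:\ \sigma_1(A)>0,\dots,\sigma_j(A)>0\}.
\]
A solution is \emph{admissible} if $W_u\in\Gamma_{k-1}$ at every point.

\medskip

If $u$ is the support function of a smooth strictly convex body, the eigenvalues of $W_u$ are its principal radii. Thus \eqref{eq} is a relative of the Christoffel--Minkowski problem \cite{GM,GMZ} and of the problem of prescribing a Weingarten curvature as a function of the normal \cite{GG}. On Euclidean domains, equations of this form with $\alpha\le0$ were studied in $\Gamma_k$ by Krylov \cite{Kr} and Dong \cite{Dong}. Guan and Zhang found that $\alpha$ needs no sign if one works in $\Gamma_{k-1}$, and they proved the following result \cite[Theorem 1.1]{GZ}.

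\begin{theorem}\label{main}
Let $\G\subset O(n+1)$ be a group of automorphisms of $\Sn$ with no common fixed point, and let $m\ge1$. Let $\alpha,\alpha_0,\dots,\alpha_{k-2}\in C^{m,1}(\Sn)$ be $\G$-invariant, with every $\alpha_\ell$ positive. Then \eqref{eq} has a $\G$-invariant admissible solution $u$ such that, for all $0<\gamma<1$,
\[
u\in C^{m+2,\gamma}(\Sn)\qquad\text{and}\qquad\|u\|_{C^{m+2,\gamma}(\Sn)}\le C .
\]
Apart from $n,k,m,\gamma$, the constant $C$ depends only on $\inf\alpha_\ell$, $\|\alpha_\ell\|_{C^{m,1}}$ and $\|\alpha\|_{C^{m,1}}$.
\end{theorem}

The proof in \cite{GZ} applies the maximum principle to $H=\tr W_u$. It absorbs the third order terms by completing squares, bounds the trace of the linearized operator from below by the Newton--Maclaurin inequalities, and controls the quotients $\sigma_\ell/\sigma_{k-1}$ by a case analysis. A blow-up argument bounds $u$. Existence then follows from Li's degree theory \cite{Li}, the uniqueness theorem of Guan--Ma--Zhou \cite{GMZ}, and a computation of the degree. Later papers on related problems follow the same lines; see \cite{CST}, and \cite[Lemma 2.6]{CCX} for a quicker bound on the quotients in $\Gamma_k$.

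\medskip

Our proof rests on two observations. First, \eqref{eq} can be written as $F(W_u,a)=0$, where $a$ consists of $\alpha$ and the logarithms of the $\alpha_\ell$, and $F$ is concave in all its arguments together. At a maximum point of $H$, the tangent plane inequality for $F$ gives
\begin{equation}\label{sharp}
F\Big(\frac Hn\,I,\ a-\frac1n\Delta a\Big)\le0 .
\end{equation}
This is an inequality for the single number $H$, and it bounds $H$ at once. No derivative of $F$ and no quotient $\sigma_\ell/\sigma_{k-1}$ has to be estimated. Second, the argument is unchanged when the term $uI$ in $W_u$ is scaled down or frozen. The frozen equation is uniquely solvable, and Schaefer's theorem then produces a solution of \eqref{eq}.

\medskip

Several ingredients are borrowed. The cone $\Gamma_{k-1}$, the division by $\sigma_{k-1}$ and the test function $H$ are those of \cite{GZ}, and the group is used as in Guan--Guan \cite{GG}. Convexity in the Hessian and the coefficients jointly was exploited by Krylov \cite{Kr} and Dong \cite[\S3]{Dong}, who used powers of the coefficients in order to reduce Dirichlet problems to Bellman equations. Freezing the zeroth order term, and inserting the mean of the unknown to make the linearization invertible, are old devices for Monge--Amp\`ere equations on closed manifolds; see for instance Delano\"e \cite{De}.

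\medskip

No result of \cite{GZ} is used below. Besides linear elliptic theory \cite{GT}, we quote three classical facts.

\begin{itemize}
\item[(A)] \emph{For $1\le j\le n$, the set $\Gamma_{j-1}$ is an open convex cone, and $q_j=\sigma_j/\sigma_{j-1}$ is concave on it.} See Huisken--Sinestrari \cite[\S2]{HS}, and \cite[\S3]{CNS} for the passage from eigenvalues to matrices.
\smallskip
\item[(B)] (Evans--Krylov estimate, see \cite[Theorems 6.6 and 8.1]{CC}.) \emph{Let $u\in C^2(B_2)$ solve $\inf_\iota\{A_\iota^{ij}(x)D_{ij}u+f_\iota(x)\}=0$ in $B_2\subset\R^n$. Suppose that $(A^{ij}_\iota)\ge\Lambda^{-1}I$, and that $\sup|u|$ and the $C^{0,1}$ norms of all $A^{ij}_\iota$ and $f_\iota$ are at most $\Lambda$. Then $\|u\|_{C^{2,\beta}(B_1)}\le C$, where $\beta\in(0,1)$ and $C$ depend only on $n$ and $\Lambda$.}
\smallskip
\item[(C)] (Schaefer's theorem \cite[Theorem 11.3]{GT}.) \emph{A continuous compact map $T$ of a Banach space into itself has a fixed point if the solutions of $v=sTv$, $0\le s\le1$, form a bounded set.}
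\end{itemize}

\medskip

Section 2 records the properties of $F$. Section 3 contains the a priori estimates and the proof of Theorem \ref{main}, and Section 4 comments on \eqref{sharp}. The degenerate equations and the Dirichlet problem, which are also treated in \cite{GZ}, are not considered here.

\section{Ellipticity and concavity}

Let $k\ge2$. For $A\in\Gamma_{k-1}$ and $b=(b_0,\dots,b_{k-1})\in\R^k$ define
\begin{equation}\label{F}
F(A,b)=q_k(A)+b_{k-1}-\sum_{\ell=0}^{k-2}\exp\Big(b_\ell-\sum_{j=\ell+1}^{k-1}\log q_j(A)\Big).
\end{equation}
Since $q_{\ell+1}\cdots q_{k-1}=\sigma_{k-1}/\sigma_\ell$, equation \eqref{eq} for an admissible $u$ reads
\[
F(W_u,a)=0,\qquad a=(\log\alpha_0,\dots,\log\alpha_{k-2},\alpha).
\]
For $r>0$ we have, with positive constants $c_\ell=c_\ell(n,k)$,
\begin{equation}\label{ray}
F(rI,b)=\frac{n-k+1}{k}\,r+b_{k-1}-\sum_{\ell=0}^{k-2}c_\ell\,e^{b_\ell}\,r^{\ell+1-k}.
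\end{equation}
This increases from $-\infty$ to $+\infty$ as $r$ runs through $(0,\infty)$. We denote its zero by $\rho(b)$; it is a continuous function of $b\in\R^k$.

\begin{proposition}\label{alg}
The function $F$ is concave on $\Gamma_{k-1}\times\R^k$, and the matrix $F^{ij}=\partial F/\partial A_{ij}$ is positive definite. For each $N>0$, the matrices $A\in\Gamma_{k-1}$ with $\tr A\le N$ and $F(A,b)=0$ for some $|b|\le N$ lie in a compact subset of $\Gamma_{k-1}$.
\end{proposition}

\begin{proof}
By (A), each exponent in \eqref{F} is convex in $(A,b)$ and $q_k$ is concave. So $F$ is concave.

As $q_j$ is concave and homogeneous of degree one,
\begin{equation}\label{tan}
q_j(B)\le Dq_j(A)\cdot B\qquad(A,B\in\Gamma_{k-1},\ 1\le j\le k).
\end{equation}
Letting $B$ range over the positive definite matrices gives $Dq_j\ge0$. Also $Dq_1=I$. The partial derivatives of the expression \eqref{F} with respect to $q_1,\dots,q_k$ are positive, so $(F^{ij})>0$.

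Since $Dq_j(I)=\frac{n-j+1}{nj}I\le I$, inequality \eqref{tan} also gives $q_j\le\sigma_1$ on $\Gamma_{k-1}$. For $A$ as in the statement we therefore have $\sigma_j\le N\sigma_{j-1}$ for $1\le j\le k$, and the equation yields
\[
e^{-N}\le\sigma_k+b_{k-1}\sigma_{k-1}\le2N\sigma_{k-1}.
\]
So $\sigma_{k-1}$, and in turn $\sigma_{k-2},\dots,\sigma_1$, have positive lower bounds. Finally $\sigma_2\ge-N^2$, by admissibility if $k\ge3$ and by the last display if $k=2$. Hence $|A|^2=\sigma_1^2-2\sigma_2\le3N^2$.
\end{proof}

\section{Existence of admissible solutions}

Write $\bar u$ for the mean of $u$ over $\Sn$. For $0\le s\le1$ and $w\in C^3(\Sn)$ with $\bar w=0$, consider the equation
\begin{equation}\label{fam}
F(W,a)=0,\qquad W=\nabla^2u+\big(\bar u+s(u-\bar u)+w\big)I\in\Gamma_{k-1}.
\end{equation}
The case $s=1$, $w=0$ is \eqref{eq}. Until the last step of the proof we assume that $k\ge2$ and that $a:\Sn\to\R^k$ is smooth. Solutions are taken in $C^{2,1/2}$, and by Schauder theory they belong to $C^4$.

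\subsection{The a priori estimates}

The first estimate needs no symmetry.

\begin{proposition}\label{C2}
Let $u$ solve \eqref{fam}, with $\|a\|_{C^2}+\|w\|_{C^2}\le M$. Then $W$ takes its values in a compact set $K\subset\Gamma_{k-1}$ that depends only on $n,k,M$.
\end{proposition}

\begin{proof}
By Proposition \ref{alg} it suffices to bound $H=\tr W$ from above. Let $A^\circ=A-\frac1n(\tr A)I$. On the unit sphere, the Ricci identity gives
\[
\Delta\nabla^2u=\nabla^2\Delta u+2n(\nabla^2u)^\circ .
\]
We have $W^\circ=(\nabla^2u)^\circ$ and $\nabla^2H=\nabla^2\Delta u+ns\nabla^2u+n\nabla^2w$. Hence
\[
\Delta W=\nabla^2H+\mu W^\circ-n(\nabla^2w)^\circ,\qquad\mu=(2-s)n\ge n .
\]
At a maximum point $x_0$ of $H$, it follows that
\begin{equation}\label{lower}
W-\frac1\mu\Delta W=\frac HnI-\frac1\mu\nabla^2H+\frac n\mu(\nabla^2w)^\circ\ \ge\ rI,
\qquad r:=\frac Hn-|\nabla^2w| .
\end{equation}
If $r\le0$ we are done. Otherwise both sides of \eqref{lower} are positive definite, and so lie in $\Gamma_{k-1}$.

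Put $Z=(W,a)$, using an orthonormal frame that is parallel along the geodesics from $x_0$. Since $F(Z)\equiv0$ and $F$ is concave, at $x_0$ we have
\[
DF(Z)\cdot\Delta Z=-\sum_{p=1}^nD^2F(Z)(\nabla_pZ,\nabla_pZ)\ge0 .
\]
Now \eqref{lower}, ellipticity and the tangent plane inequality give
\begin{equation}\label{key}
F\Big(rI,\ a-\frac1\mu\Delta a\Big)\le F\Big(Z-\frac1\mu\Delta Z\Big)\le F(Z)-\frac1\mu DF(Z)\cdot\Delta Z\le0 .
\end{equation}
Thus $r\le\rho(a-\Delta a/\mu)$, which bounds $H(x_0)$ in terms of $n,k,M$.
\end{proof}

The remaining estimates are routine.

\begin{proposition}\label{high}
Let $u$ be a $\G$-invariant solution of \eqref{fam}, with $\|a\|_{C^{m,1}}+\|w\|_{C^{m,1}}\le M$ for some $m\ge1$. Then $\|u\|_{C^{m+2,\gamma}}\le C(n,k,m,\gamma,M)$ for all $0<\gamma<1$.
\end{proposition}

\begin{proof}
By Proposition \ref{C2}, $H$ is bounded. Taking the trace of $W$, we find that $n\bar u=\bar H$ and that $\varphi=u-\bar u$ satisfies
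\[
\Delta\varphi+ns\varphi=H-\bar H-nw .
\]
The vector $\int_{\Sn}x\,\varphi(x)\,dx$ is fixed by $\G$, so it vanishes. Hence $\varphi$ is orthogonal to the constants and to the linear functions. The next eigenvalue of $-\Delta$ is $2n+2$, and therefore
\[
(n+2)\|\varphi\|_{L^2}^2\le\int_{\Sn}\big(|\nabla\varphi|^2-ns\varphi^2\big)\le C\|\varphi\|_{L^2}.
\]
So $\|u\|_{L^2}\le C$. As $W$ is bounded, $|\nabla^2u|\le C(1+|u|)$. The interpolation inequality $\|u\|_{C^1}\le\varepsilon\|\nabla^2u\|_{C^0}+C_\varepsilon\|u\|_{L^2}$ now gives $\|u\|_{C^2}\le C$.

Since $F$ is concave and $W\in K$, we may write \eqref{fam} as
\[
\min_{B\in K}\big\{F(B,a)+F^{ij}(B,a)(W_{ij}-B_{ij})\big\}=0 .
\]
In local coordinates this has the form required in (B), because $K$ is compact and the lower order terms of $W$ are bounded in $C^1$. Thus $\|u\|_{C^{2,\beta}}\le C$. Schauder estimates for the differentiated equation give a $C^{3,\beta}$ bound, and repeating them gives the $C^{m+2,\gamma}$ bound.
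\end{proof}

\subsection{Existence via a fixed point theorem}

Let $a$ be $\G$-invariant, and let $X$ be the Banach space of $\G$-invariant functions in $C^3(\Sn)$.

\begin{lemma}\label{T}
For each $v\in X$, equation \eqref{fam} with $s=0$ and $w=v-\bar v$ has exactly one solution $u=Tv$. The map $T$ sends $X$ to $X$, and it is continuous and compact.
\end{lemma}

\begin{proof}
For $s=0$ the linearization of \eqref{fam} has the form
\[
L\varphi=A^{ij}(\varphi_{ij}+\bar\varphi\,\delta_{ij}),\qquad 0<(A^{ij})\in C^{1/2}.
\]
If $L\varphi=0$, evaluation at a maximum and at a minimum of $\varphi$ shows that $\bar\varphi=0$. Then $\varphi=0$ by the strong maximum principle. Moreover $L$ is a compact perturbation of the isomorphism $\varphi\mapsto A^{ij}\varphi_{ij}-\varphi$ from $C^{2,1/2}$ to $C^{1/2}$. So $L$ is an isomorphism too.

As $\Gamma_{k-1}$ is convex, the difference of two solutions satisfies an equation $L\varphi=0$ of this form. Hence the solution is unique, and consequently $\G$-invariant.

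For existence, replace $(a,w)$ by $(ta,tw)$ with $0\le t\le1$. At $t=0$ the constant $\rho(0)$ is a solution. The set of $t$ for which a solution exists is open by the implicit function theorem. It is closed by Propositions \ref{C2} and \ref{high}. So it contains $t=1$.

By Proposition \ref{high} with $m=1$, the map $T$ takes bounded subsets of $X$ to bounded subsets of $C^{3,1/2}$, so it is compact. If $v_i\to v$ in $X$, then every limit point of $Tv_i$ solves the equation for $v$, admissibility being preserved by Proposition \ref{C2}. By uniqueness, $Tv_i\to Tv$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k\ge2$, and suppose first that $a$ is smooth. Let $v=sTv$ with $0\le s\le1$, and put $u=Tv$. Then $v-\bar v=s(u-\bar u)$, so $u$ solves \eqref{fam} with this $s$ and with $w=0$. Proposition \ref{high} gives $\|v\|_{C^3}\le\|u\|_{C^3}\le C$. By (C), $T$ has a fixed point $u$. It solves \eqref{fam} with $s=1$ and $w=0$, so it is a $\G$-invariant admissible solution of \eqref{eq}. Proposition \ref{high} gives the stated estimate, since $\|a\|_{C^{m,1}}$ is controlled by the quantities listed in the theorem.

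If $a$ is only $C^{m,1}$, set
\[
a^\varepsilon(x)=\int_{SO(n+1)}a(Rx)\,\eta_\varepsilon(R)\,dR ,
\]
where the $\eta_\varepsilon$ are smooth probability densities that depend only on $\tr R$ and concentrate at the identity. The $a^\varepsilon$ are smooth and $\G$-invariant, satisfy $\|a^\varepsilon\|_{C^{m,1}}\le C\|a\|_{C^{m,1}}$, and converge uniformly to $a$. The corresponding solutions $u^\varepsilon$ obey the stated estimate for every $\gamma$, and $W_{u^\varepsilon}$ stays in a fixed compact subset of $\Gamma_{k-1}$. A subsequence converges in $C^{m+2}$, and its limit is the required solution.

Finally, for $k=1$ the equation is $\Delta u+nu=-\alpha$. The invariant function $\alpha$ is orthogonal to the linear functions, which form the kernel of $\Delta+n$. The unique solution orthogonal to them is invariant, and the Schauder estimate applies to it.
\end{proof}

\section{Further remarks}

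For $s=1$ and $w=0$, inequality \eqref{key} is \eqref{sharp}. So every admissible solution of \eqref{eq} with smooth coefficients, invariant or not, satisfies the explicit bound
\[
\Delta u+nu\ \le\ n\,\max_{\Sn}\rho\Big(a-\frac1n\Delta a\Big).
\]
This bound is sharp for constant coefficients. In that case it reads $H\le n\rho(a)$. The tangent plane inequality at $(\frac HnI,a)$, where $F^{ij}$ is a multiple of $\delta_{ij}$, gives $0=F(W_u,a)\le F(\frac HnI,a)$, that is, $H\ge n\rho(a)$. Hence $\Delta u+nu\equiv n\rho(a)$, and $u-\rho(a)$ is a linear function. This recovers the case of the uniqueness theorem of \cite{GMZ} on which the degree computation in \cite{GZ} relies, although the proof above does not need it.

\end{document}
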